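\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{ddd}[prop]{Definition}
\newtheorem{theorem}[prop]{Theorem}

\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\spfl}{sf}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Wr}{Wr}
\DeclareMathOperator{\Lk}{Lk}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\Co}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\ra}{\partial}
\newcommand{\ve}{\varepsilon}

\title{Dirac operators with magnetic links, Seifert hypersurfaces and the spectral flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

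\begin{abstract}
We compute, for an arbitrary link, the spectral flow of the loop of Dirac operators obtained by raising the magnetic flux along one component from $0$ to $2\pi$. It depends on the link only through the writhe and the linking numbers, so the knot invariant studied by Sok--Solovej vanishes identically. More generally, for a flux in codimension two on a manifold of odd dimension we identify the spectral flow with an Atiyah--Patodi--Singer index on a Seifert hypersurface. For links with vanishing linking numbers we determine the class of the family in $K^1$ of the torus of fluxes and show that it detects Milnor's triple linking numbers. The families are continuous in Wahl's topology but not in the gap topology.
\end{abstract}

\section*{Introduction}

An oriented link $\gamma_1\cup\dots\cup\gamma_K$ in $S^3$ with fluxes $2\pi\alpha_1,\dots,2\pi\alpha_K$ defines a singular magnetic field, a knotted version of the Aharonov--Bohm solenoid. Portmann--Sok--Solovej associated a selfadjoint Dirac operator to such a field \cite{pss1} and showed that it is a limit of Dirac operators with smooth fields \cite{pss3}. The operator is periodic in each flux. Raising $\alpha_j$ from $0$ to $1$ therefore gives a loop, and a nonzero spectral flow forces the existence of zero modes.

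As $\alpha_j\to1$ some eigenfunctions collapse onto $\gamma_j$, and the loop is not gap continuous. Its spectral flow is defined by means of a topology due to Wahl \cite{wa}. She observed that strong continuity of the resolvents, together with norm continuity of a cut-off of the operator near zero, is enough to define the spectral flow and a class in $K^1$. In \cite{pss2} the spectral flow was computed for links of unknots. For a single knot, its value on representatives of writhe zero is a knot invariant. Sok--Solovej proved that this invariant vanishes for torus knots and that its value on a cable knot is a multiple of its value on the companion \cite{ss}. The case of a general knot was left open. We show that for every link the spectral flow is
$$\Big\lfloor \tfrac12\big(1-\Wr(\gamma_j)\big)-\sum_{k\ne j}\alpha_k\Lk(\gamma_j,\gamma_k)\Big\rfloor$$
whenever the number in the brackets is not an integer, which is exactly when the loop is continuous. Here $\Wr$ is the writhe and $\Lk$ the linking number.

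In the first part we construct the operators for a flux along a submanifold $Z$ of codimension two in a closed manifold of any odd dimension. We describe the collapsing eigenfunctions by a Dirac type operator $T$ on $Z$ and deduce continuity in Wahl's sense when $T$ is invertible. For links in $S^3$ the selfadjoint extension, the operator $T$ and the continuity are due to \cite{pss1}\cite{pss2}. We give independent proofs since we have to deform the metric.

In the second part we prove that the spectral flow is the index on a Seifert hypersurface with the spectral boundary condition defined by $T$ (Theorem \ref{flow}). The formula above is the three-dimensional case (Theorem \ref{links}). The proof rests on Wahl's idea that only a spectral window around zero matters. After a deformation the operator is invertible on a long tube around $Z$. This tube contains the entire failure of gap continuity but contributes nothing to the window, so it can be cut out and replaced by a smooth piece. The same argument gives the class in $K^1$ of the torus of fluxes (Theorems \ref{family} and \ref{milnor}). As a consequence the Borromean rings carry zero modes even when all spectral flows vanish.

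The cutting and pasting is modelled on the relative index theorem \cite{gl} and on the splitting formulas in \cite{bu}\cite{clm}. The doubling construction is that of \cite{bw}, and the family of flat line bundles that appears at the end goes back to Lusztig \cite{lu}. A different description of the Atiyah--Patodi--Singer index by operators on a closed manifold, using domain walls, is given in \cite{ff}.

\section{Dirac operators with a flux in codimension two}

We begin with the notions from \cite{wa} that we need. Parameter spaces are compact and metrizable.

\begin{ddd}
A family $(D_x)_{x\in X}$ of selfadjoint operators on a separable Hilbert space $H$ is {\rm Wahl continuous} if its resolvents are strongly continuous and if there is $\mu>0$ such that $h(D_x)$ is compact and norm continuous in $x$ for all $h\in C_c(-\mu,\mu)$.
\end{ddd}

By \cite[Lemma 1.4]{wa} this means continuity as a map to one of the spaces $\mathfrak{SF}_n(H)$ defined there. Choose a smooth odd non-decreasing function $\chi$ with $\chi^{-1}(0)=\{0\}$ and $\supp(\chi^2-1)\subset(-\mu,\mu)$, and put $h_\mu=e^{\pi i(\chi+1)}-1\in C_c^\infty(-\mu,\mu)$. Then $x\mapsto1+h_\mu(D_x)$ is a continuous map to the group of unitaries that differ from $1$ by a compact operator. We denote its class by
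$$\Ind(D_x)_{x\in X}\in K^1(X)\ .$$
The class is independent of $\chi$, additive and homotopy invariant. It vanishes for an invertible family, since by compactness such a family has a uniform gap at zero. For $X=S^1$ its winding number is the spectral flow \cite[Prop.~2.6]{wa}.

Let $Y$ be a closed oriented Riemannian manifold of odd dimension $n\ge3$ and let $S\to Y$ be a hermitian Clifford module with a Clifford connection $\nabla$. Our conventions are $c(\xi)^*=c(\xi)$ and $c(\xi)^2=|\xi|^2$ for $\xi\in T^*Y$, and $c(e^1)\cdots c(e^n)=i^{(n-1)/2}$ for a positive orthonormal coframe. The symbol $c$ of a first order operator $D$ is normalized by $[D,\varphi]=-ic(d\varphi)$. We say that $D$ is of Dirac type if it is formally selfadjoint and its symbol is a Clifford multiplication. Set $H=L^2(Y,S)$.

Let $Z=Z_1\cup\dots\cup Z_K$ be a disjoint union of closed submanifolds of codimension two, each with an orthonormal frame of its normal bundle. The exponential map gives normal coordinates $w=x_1+ix_2=re^{i\theta}$ on disjoint tubes of radius less than $1$. We assume given smooth maps $u_j:Y\setminus Z_j\to S^1$ that have $1$ as a regular value and equal $e^{i\theta}$ on the tube around $Z_j$. Then
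$$\Sigma_j=u_j^{-1}(1)\cup Z_j$$
is a compact hypersurface with boundary $Z_j$, which we call a Seifert hypersurface. By the Pontryagin--Thom construction such data exist whenever each $Z_j$ bounds a compact oriented hypersurface. We write $u_j=e^{i\theta_j}$ with $0\le\theta_j<2\pi$, and $d\theta_j$ stands for the smooth form $-iu_j^{-1}du_j$.

On the tubes we identify $S$ with the pull-back of $S|_Z$ by radial parallel transport, rescaled so that the scalar product of $H$ is given by the product measure. Let $F=\ker c(d\bar w)\subset S|_Z$ and let $P$ be the orthogonal projection onto $F$. The map $(f,g)\mapsto c(dx_1)f+g$ identifies $\CC^2\otimes F$ with $S|_Z$. In terms of the Pauli matrices we then have along $Z$
$$c(dx_1)=\sigma_1,\qquad c(dx_2)=\sigma_2,\qquad c(\xi)=-\sigma_3\otimes c(\xi)|_F\quad\mbox{for }\xi\in T^*Z\ .$$
Sections of $F$ are regarded as sections over the tubes that do not depend on $w$. Fix a smooth real function $\zeta(r)$ that is supported in the tubes and equals $1$ near $r=0$.

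We call a formally selfadjoint elliptic differential operator $D$ of first order on $S$ {\it admissible} if its symbol agrees with the given Clifford multiplication at the points of $Z$. Its symbol is again denoted by $c$. Admissible operators carry the $C^\infty$-topology on the coefficients. When $D$ varies, the space $H$ and the identifications above stay fixed. For $\alpha\in[0,1]^K$ we set
$$D_\alpha=D+\sum_j\alpha_j\,c(d\theta_j)\ .$$
The initial domain $\Co_\alpha$ is spanned by $C_c^\infty(Y\setminus Z,S)$ and the sections $\zeta r^{-\alpha_j}f$, where $\alpha_j<1$ and $f\in C^\infty(Z_j,F)$.

Near $Z_j$ the operator $D^{(j)}=D+\sum_{k\ne j}\alpha_kc(d\theta_k)$ has smooth coefficients, and
\begin{equation}\label{sing}
D_\alpha(r^{-\alpha_j}f)=r^{-\alpha_j}\big(D^{(j)}f+i\alpha_j\bar w^{-1}c(d\bar w)f\big)\ .
\end{equation}
Since $c(d\bar w)f$ vanishes on $Z_j$, the bracket is continuous in polar coordinates up to $r=0$. In particular $D_\alpha$ maps $\Co_\alpha$ to $H$.

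We first study the operator in the normal plane. For $a\in[0,1]$ let
$$N_a=-i\sigma_1\ra_{x_1}-i\sigma_2\ra_{x_2}+a\,c(d\theta)$$
on $L^2(\R^2,\CC^2)$, where $c(dx_l)=\sigma_l$. Its initial domain $\Co_a$ is the sum of $C_c^\infty(\R^2\setminus\{0\},\CC^2)$ and, if $a<1$, the line spanned by $e_a=(0,\zeta r^{-a})$. For $\psi\in\Co_a$ let $\psi^\circ$ be the component in the first summand if $a>\frac12$, and let $\psi^\circ=\psi$ if $a\le\frac12$.

\begin{lem}\label{plane}
\begin{enumerate}
\item The operator $N_a$ is essentially selfadjoint on $\Co_a$.
\item There is $C$, independent of $a$, such that for $0<\delta\le1$ and all $\psi\in\Co_a$ supported in the unit disc
$$\|1_{\{r<\delta\}}\psi^\circ\|\le C\delta^{1/2}\|N_a\psi\|\ .$$
\end{enumerate}
\end{lem}

\begin{proof}
For radial functions $f,g$, for $k\in\Z$ and $b=k+a$ we have
\begin{equation}\label{modes}
N_a\big(fe^{i(k-1)\theta},ge^{ik\theta}\big)=-i\Big(\big(g'+\tfrac br g\big)e^{i(k-1)\theta},\big(f'-\tfrac{b-1}rf\big)e^{ik\theta}\Big)\ .
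\end{equation}
Since the connection $d+ia\,d\theta$ is flat, every $\psi\in C_c^\infty(\R^2\setminus\{0\},\CC^2)$ satisfies
\begin{equation}\label{kato}
\|N_a\psi\|=\|(d+ia\,d\theta)\psi\|\ge\|d|\psi|\|\ .
\end{equation}

(1) In the $k$-th mode the solutions of $N_a\psi=\pm i\psi$ that are square integrable at infinity are the multiples of $(f,g)=(\pm K_{b-1},K_b)$, where $K_b$ is the modified Bessel function. They are square integrable at zero if and only if $0<b<1$. Thus on $C_c^\infty(\R^2\setminus\{0\},\CC^2)$ the deficiency indices are $(1,1)$ for $0<a<1$ and $(0,0)$ for $a=0,1$. The operator is symmetric on $\Co_a$ because $\langle N_ae_a,e_a\rangle=0$. For $0<a<1$ the vector $e_a$ is not in the minimal domain, by (\ref{kato}). This proves (1).

(2) Let $g(r)$ be the angular mean of the second component of $\psi$ and let $\psi'=\psi-(0,g)$. Then $\psi'$ vanishes near zero, and $N_a\psi'$ is orthogonal to $N_a(0,g)$. By (\ref{kato}) and the Sobolev inequality $\|\psi'\|_{L^4}\le C\|N_a\psi\|$. H\"older's inequality gives the required bound for $\psi'$.

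Put $v=r^{-a}(r^ag)'$. Its norm $\|v\|$ in $L^2(r\,dr)$ is at most $\|N_a\psi\|$. If $a\le\frac12$, then by the Cauchy--Schwarz inequality
$$|g(r)|=\Big|\int_r^1(s/r)^av(s)\,ds\Big|\le r^{-1/2}\|v\|\ .$$
If $a>\frac12$, write $\psi=\psi^\circ+\lambda e_a$, with $\lambda=0$ for $a=1$. Then
$$|r^ag(r)-\lambda|=\Big|\int_0^rs^av(s)\,ds\Big|\le r^a\|v\|\ .$$
Setting $r=1$ gives $|\lambda|\le\|v\|$, hence $|g-\lambda\zeta r^{-a}|\le C\|v\|$. In both cases integration over $\{r<\delta\}$ finishes the proof.
\end{proof}

Fix a Dirac type operator $B$ on $F$ with symbol $c|_{T^*Z}$.

\begin{prop}\label{selfadj}
If $D$ is admissible, then $D_\alpha$ is essentially selfadjoint on $\Co_\alpha$. There are a constant $C$ and cut-off functions $\kappa_j(r)$, equal to $1$ near $Z_j$, such that
$$\|N_{\alpha_j}\kappa_j\psi\|+\|B\kappa_j\psi\|\le C(\|D_\alpha\psi\|+\|\psi\|)\qquad\mbox{for }\psi\in\Co_\alpha\ .$$
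They can be chosen uniformly for all $\alpha$ and all $D$ in a compact set.
\end{prop}

\begin{proof}
Let $a=\alpha_j$. Consider $M=N_a-\sigma_3B$ on $\R^2\times Z_j$, with initial domain $\Co$ defined like $\Co_\alpha$. It is symmetric, and on each eigenspace of $B$ it is a bounded perturbation of $N_a$. Hence it is essentially selfadjoint. The operator $\sigma_3B$ preserves $\Co$ and anticommutes with $N_a$, so
\begin{equation}\label{pyth}
\|M\psi\|^2=\|N_a\psi\|^2+\|B\psi\|^2\ .
\end{equation}

On the tube the symbol of $W=D_\alpha-M$ is $O(r)$, and $|W\psi|\le C(r|\nabla\psi|+|\psi|)$. For $\psi\in\Co$ the section $x_l\psi$ is in $H^1$, and its derivative in the normal directions satisfies
$$\|\nabla_x(x_l\psi)\|=\|N_0(x_l\psi)\|\le\|x_lN_a\psi\|+2\|\psi\|\ .$$
Derivatives along $Z_j$ are controlled by $\|B\psi\|+\|\psi\|$. Therefore
$$\|W\psi\|\le C\delta\|M\psi\|+C\|\psi\|$$
if $\psi\in\Co$ is supported in $\{r\le\delta\}$. Moreover $W$ is symmetric on such sections: the boundary term at $r=\ve$ is $O(\ve^{2-2a})$ if $a<1$, and it vanishes for small $\ve$ if $a=1$.

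Let $\kappa(r)$ be a cut-off function with small support that equals $1$ near $r=0$. By the Kato--Rellich theorem $M'=M+\kappa W\kappa$ is essentially selfadjoint on $\Co$, and its graph norm is uniformly equivalent to that of $M$. Choose $\kappa_j$ with support in the interior of $\{\kappa=1\}$, where $M'=D_\alpha$. The estimate follows from (\ref{pyth}), and $D_\alpha$ is symmetric on $\Co_\alpha$.

Let $\psi$ be in the domain of the adjoint of $D_\alpha$. Multiplication by $\kappa_j$ maps $\Co$ to $\Co_\alpha$ and has a bounded commutator with the operators. Hence $\kappa_j\psi$ is in the domain of the adjoint of $M'$ and is a limit of elements of $\Co$ in the graph norm. After multiplication by a slightly larger cut-off function these lie in $\Co_\alpha$. The remainder $(1-\sum_j\kappa_j)\psi$ vanishes near $Z$ and is in $H^1$ by elliptic regularity. Thus $\psi$ is in the domain of the closure.
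\end{proof}

From now on $D_\alpha$ denotes the closure.

A section $\psi$ that is smooth off $Z$, and for which $|\psi|/r$ and $|\nabla\psi|$ are square integrable, lies in $\dom D_\alpha$. One sees this by cutting it off near $Z$. Suppose that $\alpha$ and $\alpha'$ differ only in that $\alpha_j=0$ and $\alpha'_j=1$. Applying the remark to $(u_j-u_j|_{Z_k})\zeta r^{-\alpha_k}f$ for $k\ne j$, we get $u_j\Co_{\alpha'}\subset\dom D_\alpha$. By selfadjointness $D_{\alpha'}=u_j^{-1}D_\alpha u_j$. Consequently
$$\D_\alpha=e^{i\sum_j\alpha_j\theta_j}\,D_\alpha\,e^{-i\sum_j\alpha_j\theta_j}$$
depends only on the class of $\alpha$ in the torus $\T^K=\R^K/\Z^K$. It acts as $D$ on sections with a phase jump $e^{-2\pi i\alpha_j}$ across $\Sigma_j$. The conjugating unitaries are norm continuous in $\alpha\in[0,1]^K$.

For the Dirac operator of $S^3$ these are the operators studied in \cite{pss1}\cite{pss2}. There one takes the selfadjoint extension in which only the spinor component antiparallel to the link may be singular, and the domain of that extension contains our core. A different choice of Seifert surfaces conjugates the family by a continuous family of unitaries.

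\begin{ddd}
The {\rm effective operator} on $Z_j$ is
$$T_j(\alpha)f=P\big(D^{(j)}f+i\ra_{\bar w}(c(d\bar w)f)\big)\big|_{Z_j},\qquad f\in C^\infty(Z_j,F)\ .$$
\end{ddd}

It has symbol $c|_{T^*Z_j}$, does not depend on $\alpha_j$, and depends affinely on $D$. Note that $T_j(\alpha)f$ is obtained by applying $P$ to the angular mean at $r=0$ of the bracket in (\ref{sing}), with $\alpha_j=1$.

For $a<1$ define an isometry
$$J_{j,a}:L^2(Z_j,F)\to H,\qquad f\mapsto\|e_a\|^{-1}\zeta r^{-a}f\ .$$
As $a\to1$ we have $\|e_a\|\to\infty$, hence $\|1_{\{r>\delta\}}J_{j,a}\|\to0$ for every $\delta>0$. In particular $J_{j,a}^*\to0$ strongly. For smooth $f$ and $a=\alpha_j\to1$, equation (\ref{sing}) shows that $D_\alpha J_{j,a}f$ stays bounded and that
\begin{equation}\label{eff}
D_\alpha J_{j,a}f\to0\mbox{ weakly},\qquad J_{j,a}^*D_\alpha J_{j,a}f\to T_j(\alpha)f\mbox{ in norm}.
\end{equation}
This remains true if $D$ and the other fluxes converge at the same time. It follows that $T_j(\alpha)$ is symmetric, hence of Dirac type.

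\begin{lem}\label{geom}
Let $D=-i\sum_lc(e^l)\nabla_{e_l}$ and let $\tau=\langle\nabla\ra_{x_1},\ra_{x_2}\rangle\in\Omega^1(Z_j)$ be the connection form of the normal bundle. Then, for an orthonormal frame $(e_l)$ of $Z_j$,
$$T_j(\alpha)=-i\sum_lc(e^l)P\nabla_{e_l}+c\Big(-\tau+\sum_{k\ne j}\alpha_k\,d\theta_k|_{TZ_j}\Big)\ .$$
\end{lem}

\begin{proof}
Clifford multiplication by a normal covector maps $F$ to $F^\perp$. Hence neither the rescaling factor in the trivialization nor the normal components of one-forms contribute, and $PD^{(j)}f$ gives all terms except $-c(\tau)f$. Along $Z_j$ we have $\ra_{\bar w}(c(d\bar w)f)=c(\nabla_{\ra_{\bar w}}d\bar w)f$. By the symmetry of the Hessian
$$(\nabla_{\ra_{\bar w}}d\bar w)(e_l)=-d\bar w(\nabla_{e_l}\ra_{\bar w})=i\tau(e_l)\ .$$
This gives the remaining term.
\end{proof}

Now let $D^m\to D$ be admissible operators and let $\alpha^m\to\alpha$ in $[0,1]^K$. After passing to a subsequence we may assume, for each $j$, that either $\alpha^m_j<1$ for all $m$ or $\alpha^m_j=1$ for all $m$. Let $\Lambda$ be the set of those $j$ of the first kind for which $\alpha_j=1$. We write
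$$D_m=(D^m)_{\alpha^m},\qquad T=\bigoplus_{j\in\Lambda}T_j(\alpha),\qquad L=\bigoplus_{j\in\Lambda}L^2(Z_j,F)\ ,$$
and let $J_m:L\to H$ be the isometry with components $J_{j,\alpha^m_j}$.

\begin{theorem}\label{limit}
For every $h\in C_0(\R)$ the operator $h(D_\alpha)$ is compact and
$$\|h(D_m)-h(D_\alpha)-J_mh(T)J_m^*\|\to0\ .$$
\end{theorem}

\begin{proof}
Define isometries $V_m:H\to H\oplus L$ by $V_m\psi=((1-J_mJ_m^*)\psi,J_m^*\psi)$.

First we show that $V_m\psi_m$ has a convergent subsequence if $\psi_m$ and $D_m\psi_m$ are bounded. We may assume that $\psi_m\in\Co_{\alpha^m}$. Let $\kappa=\sum_j\kappa_j$. Then $J_m^*(1-\kappa)\psi_m\to0$, and $BJ_m^*\kappa\psi_m=J_m^*B\kappa\psi_m$ is bounded by Prop.~\ref{selfadj}. By Rellich's theorem a subsequence of $J_m^*\psi_m$ converges.

For the other component, apply Lemma \ref{plane} in each normal plane and use Prop.~\ref{selfadj}. This gives
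$$\kappa_j\psi_m=\psi_{j,m}^\circ+J_{j,\alpha_j^m}g_{j,m},\qquad\|1_{\{r<\delta\}}\psi^\circ_{j,m}\|\le C\delta^{1/2}\ .$$
The second summand is absent if $\alpha_j^m\le\frac12$ or $\alpha^m_j=1$, and $g_{j,m}$ is bounded in $L^2$. Put $\psi_m'=\psi_m-\sum_{j\in\Lambda}J_{j,\alpha^m_j}g_{j,m}$. For $j\notin\Lambda$ either $\alpha_j^m$ stays away from $1$ or the second summand is absent. Hence $\|1_{\{r<\delta\}}\psi'_m\|\to0$ as $\delta\to0$, uniformly in $m$. On compact subsets of $Y\setminus Z$ the sequence $\psi_m$ is bounded in $H^1$ and $\psi_m-\psi_m'\to0$ in $L^2$. It follows that a subsequence of $\psi_m'$ converges in $H$. Along it $(1-J_mJ_m^*)\psi_m=(1-J_mJ_m^*)\psi'_m$ converges as well. This proves the claim.

For a constant sequence the claim says that $D_\alpha$ has compact resolvent. So does $D_\infty=D_\alpha\oplus T$.

Next we show that
\begin{equation}\label{res}
\|V_m(D_m+z)^{-1}V_m^*-(D_\infty+z)^{-1}\|\to0\qquad\mbox{for }z=\pm i\ .
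\end{equation}
If not, then along a subsequence there are unit vectors $\eta_m$, converging weakly to some $\eta$, on which the difference stays away from zero. Let $\psi_m=(D_m+z)^{-1}V_m^*\eta_m$. By the claim we may assume that $V_m\psi_m\to(\psi,f)$. Then $\psi_m-\psi-J_mf\to0$. For $\xi_m\in\dom D_m$ we have
$$\langle\psi_m,(D_m+\bar z)\xi_m\rangle=\langle\eta_m,V_m\xi_m\rangle\ .$$
Given $\xi\in\Co_\alpha$, define $\xi_m$ by replacing each factor $r^{-\alpha_j}$ by $r^{-\alpha_j^m}$. By (\ref{sing}) and dominated convergence $\xi_m\to\xi$ and $D_m\xi_m\to D_\alpha\xi$. In the limit
$$\langle\psi,(D_\alpha+\bar z)\xi\rangle=\langle\eta,(\xi,0)\rangle\ .$$
Given a smooth $g\in L$, take $\xi_m=J_mg$. By (\ref{eff}) we get
$$\langle f,(T+\bar z)g\rangle=\langle\eta,(0,g)\rangle\ .$$
The vectors $(\xi,g)$ form a core of $D_\infty$, so $(\psi,f)=(D_\infty+z)^{-1}\eta$. By compactness this is also the limit of $(D_\infty+z)^{-1}\eta_m$, a contradiction.

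The maps $h\mapsto V_mh(D_m)V_m^*$ are $*$-homomorphisms. By the Stone--Weierstrass theorem (\ref{res}) therefore implies that $V_mh(D_m)V_m^*\to h(D_\infty)$ in norm for all $h\in C_0(\R)$. Thus $h(D_m)$ differs from
$$V_m^*h(D_\infty)V_m=(1-J_mJ_m^*)h(D_\alpha)(1-J_mJ_m^*)+J_mh(T)J_m^*$$
by a sequence tending to zero in norm. The first summand converges to $h(D_\alpha)$ in norm since $h(D_\alpha)$ is compact and $J_mJ_m^*\to0$ strongly.
\end{proof}

\begin{prop}\label{cont}
Let an admissible operator $D$ and a point $\alpha\in[0,1]^K$ depend continuously on $x\in X$. Assume that $T_j(\alpha)$ is invertible at all points where $\alpha_j=1$. Then the families $D_\alpha$ and $\D_\alpha$ are Wahl continuous. One can take any $\mu>0$ such that $|T_j(\alpha)|\ge\mu$ at these points.
\end{prop}

\begin{proof}
Such a $\mu$ exists by compactness. The term $J_mh(T)J_m^*$ in Theorem \ref{limit} tends to zero strongly for every $h$, and it vanishes for $h\in C_c(-\mu,\mu)$.
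\end{proof}

Since $\|J_mh(T)J_m^*\|=\|h(T)\|$, the resolvents are never norm continuous as $\alpha_j\to1$. For the same reason Wahl continuity fails as $\alpha_j\to1$ if $T_j(\alpha)$ has a kernel.

\section{Spectral flow and family index}

Let $\nu=d\theta_j/|d\theta_j|$ be the unit conormal of $\Sigma_j$ and let $S^\pm\subset S|_{\Sigma_j}$ be the eigenbundles of $c(\nu)$ for the eigenvalues $\pm1$. On the boundary $c(\nu)=\sigma_2$, so $\sqrt2P$ identifies $S^+|_{Z_j}$ with $F$. Let $Q$ be a Dirac type operator on $S|_{\Sigma_j}$ with symbol $c|_{T^*\Sigma_j}$ that anticommutes with $c(\nu)$. Let $T$ be an invertible Dirac type operator on $F|_{Z_j}$ with symbol $c|_{T^*Z_j}$. Along $Z_j$ the operator $Q$ has the same symbol as
\begin{equation}\label{collar}
-i\sigma_1\ra_r-\sigma_3T=-i\sigma_1(\ra_r-\sigma_2T)\ .
\end{equation}

\begin{ddd}
We denote by $\ind(\Sigma_j,T)$ the index of
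$$Q:\{\psi\in H^1(\Sigma_j,S^+)~|~1_{<0}(T)P(\psi|_{Z_j})=0\}\to L^2(\Sigma_j,S^-)\ .$$
\end{ddd}

This is an Atiyah--Patodi--Singer boundary value problem. We use the following standard facts \cite{aps1}\cite{bb}\cite{bw}.
\begin{enumerate}
\item The operator is Fredholm. Its index does not depend on the terms of order zero in $Q$, and it is invariant under deformations of the Clifford structure that are constant along $Z_j$.
\item If $Q$ equals (\ref{collar}) near $Z_j$, then $\ind(\Sigma_j,T)$ is the $L^2$-index on the manifold obtained by attaching the cylinder $(-\infty,0]\times Z_j$.
\item For a path $(T^s)_{s\in[0,1]}$ of Dirac type operators with this symbol and with invertible endpoints, $\ind(\Sigma_j,T^1)-\ind(\Sigma_j,T^0)=\spfl((T^s)_{s\in[0,1]})$.
\end{enumerate}

Next we introduce the pieces for cutting and pasting. Fix operators $T_j$ as above with $|T_j|\ge\mu>0$. For a positive function $p$ on an interval consider
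\begin{equation}\label{neck}
-i\sigma_1\ra_t+p(t)\,\sigma_2\big(-i\ra_\theta+\alpha_j-\tfrac12\big)-\sigma_3T_j
\end{equation}
on the product of the interval with $S^1\times Z_j$, with the product measure. By (\ref{modes}) the unitary map $(f,g)\mapsto r^{1/2}(e^{i\theta}f,g)$ transforms $N_{\alpha_j}-\sigma_3T_j$ into (\ref{neck}) with $t=r$ and $p=1/r$.

A {\it neck} is the product of an interval with $S^1\times Z$ on which $D_\alpha$ is given by (\ref{neck}) with $p=1$, and on which $u_j$ equals $e^{i\theta}$ over $Z_j$ and $-1$ over $Z\setminus Z_j$. The three summands of (\ref{neck}) then anticommute. Hence $|D_\alpha|\ge\mu$ on the infinite neck $\R\times S^1\times Z$.

A {\it piece} is a manifold that is a half-infinite neck outside a compact set and is of one of the following two kinds.
\begin{itemize}
\item A {\it regular piece} carries a Dirac type operator $D$ and everywhere smooth maps $u_j$ to $S^1$, which define $D_\alpha$ and $\D_\alpha$ as before. Here $D_\alpha-D$ is bounded and norm continuous in $\alpha$, and the essential spectrum is disjoint from $(-\mu,\mu)$. So $h_\mu(\D_\alpha)$ is compact and continuous on $\T^K$.
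\item A {\it cap} is $\R^2\times Z$ with the operator (\ref{neck}), where $t=r$, $p=1/r$ near zero and $p=1$ near infinity, and with $u_j$ as on a neck. The domain is defined as in \S1. The proof of Prop.~\ref{selfadj} shows that $D_\alpha$ is selfadjoint, and the analogue of (\ref{pyth}) gives $|D_\alpha|\ge\mu$. So $h_\mu(\D_\alpha)=0$.
\end{itemize}
For a piece or a closed manifold $X$ we write $\Ind(X)\in K^1(\T^K)$ for the class of $1+h_\mu(\D_\alpha)$. It is zero for a cap.

Let $X^+$ and $X^-$ be pieces whose necks extend to $t=-\infty$ and $t=+\infty$ respectively. Translate the necks to $(-\infty,R]$ and $[-R,\infty)$. Gluing the part $t\ge0$ of $X^+$ to the part $t\le0$ of $X^-$, each with its compact remainder, gives a closed manifold $X_R$ with a neck $[-R,R]\times S^1\times Z$. On $X_R$ the operator $h_\mu(\D_\alpha)$ is compact and continuous in $\alpha$, by Prop.~\ref{cont} if $X^-$ is a cap.

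\begin{lem}\label{glue}
For large $R$ we have $\Ind(X_R)=\Ind(X^+)+\Ind(X^-)$.
\end{lem}

\begin{proof}
Let $A,A'$ be selfadjoint and let $V$ be a bounded operator that maps a core of $A$ to $\dom A'$ and satisfies $\|A'V-VA\|\le\ve$ on that core. Then $\|e^{isA'}V-Ve^{isA}\|\le\ve|s|$. By Fourier inversion
\begin{equation}\label{comm}
\|h_\mu(A')V-Vh_\mu(A)\|\le C\ve\ ,
\end{equation}
where $C$ depends only on $h_\mu$.

Let $\D_\alpha$ be the operator on $X_R$ and $\D'_\alpha$ the operator on the disjoint union of $X^+$ and $X^-$. Choose smooth functions $\kappa_\pm(t)$ with $\kappa_+^2+\kappa_-^2=1$, with $\kappa_\pm=1$ for $\pm t\ge R/2$, and with derivatives $O(1/R)$. Extend them by constants beyond the neck. The map $V\psi=(\kappa_+\psi,\kappa_-\psi)$ is an isometry, and (\ref{comm}) gives
$$\|h_\mu(\D'_\alpha)V-Vh_\mu(\D_\alpha)\|=O(1/R)\ .$$
On $X^\pm$ let $\kappa$ be a function of $t$ that is supported in the neck, equals $1$ for $\pm t\le R/2$ and has derivative $O(1/R)$. Then $\kappa(1-VV^*)=1-VV^*$. Regard $\kappa$ as a map from sections over the infinite neck to sections over $X^\pm$. Since $h_\mu$ of the operator on the infinite neck is zero, (\ref{comm}) gives $\|h_\mu(\D'_\alpha)\kappa\|=O(1/R)$. Altogether
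$$\|h_\mu(\D'_\alpha)-Vh_\mu(\D_\alpha)V^*\|=O(1/R)\ ,$$
uniformly in $\alpha$. For large $R$ the continuous families of unitaries $1+h_\mu(\D'_\alpha)$ and $1+Vh_\mu(\D_\alpha)V^*$ thus define the same class.
\end{proof}

Let $\mathcal I$ be the index class of $S$, that is, the product of $\hat A(Y)$ and the relative Chern character \cite[\S4.1]{bgv}. If $S$ is the spinor bundle twisted by $E$, then $\mathcal I=\hat A(Y)\ch(E)$. Put $\omega_j=d\theta_j/2\pi$. For $I\subset\{1,\dots,K\}$ let $\omega_I$ and $d\alpha_I$ be the exterior products taken in increasing order. The Chern character is injective on $K^1(\T^K)$, and its component of degree one evaluates on a loop to the spectral flow.

\begin{theorem}\label{family}
Let $D$ be a Dirac type operator on $S$. Assume that $u_j=-1$ near $Z_k$ for all $k\ne j$, so that $T_j=T_j(\alpha)$ does not depend on $\alpha$, and that each $T_j$ is invertible. Then $(\D_\alpha)_{\alpha\in\T^K}$ is Wahl continuous and
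$$\ch\Ind(\D_\alpha)_{\alpha\in\T^K}=\sum_j\ind(\Sigma_j,T_j)\,d\alpha_j+\sum_{|I|\ge3,\ |I|\ {\rm odd}}\pm\Big(\int_Y\mathcal I\wedge\omega_I\Big)d\alpha_I\ .$$
The signs depend only on $n$ and $|I|$.
\end{theorem}

The integrals make sense because $\omega_I$ vanishes near $Z$ for $|I|\ge2$.

\begin{proof}
Continuity follows from Prop.~\ref{cont}. By the same proposition the class does not change if we deform $D$ through admissible operators with the same effective operators. All deformations take place in small tubes.

First we make $D$ a product near $Z$. The operator $D^\times=N_0-\sigma_3T_j$ on the tube around $Z_j$ has effective operator $T_j$. Let $c^\times$ be its symbol. Since $S$ was trivialized by parallel transport, $c=c^\times\circ\beta$ for an automorphism $\beta$ of the cotangent bundle that is the identity along $Z$. Let $0\le\kappa\le1$ be a cut-off function equal to $1$ near $Z$. The operators
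$$D+s\kappa(D^\times-D)\kappa,\qquad s\in[0,1]\ ,$$
have the symbols $c^\times\circ((1-s\kappa^2)\beta+s\kappa^2)$. If $\kappa$ has small support, these are Clifford multiplications for a path of metrics. The effective operators are constant since they depend affinely on the operator. By fact (1) the numbers $\ind(\Sigma_j,T_j)$ are constant as well. So we may assume that near $Z$ the operator $D_\alpha$ is given by (\ref{neck}) with $p=1/r$.

Now deform $p$, on a compact interval away from $r=0$, until it equals $1$ on a subinterval. Then stretch this subinterval to length $2R$. After reparametrization the stretching replaces $\ra_r$ by $q^{1/2}\ra_rq^{1/2}$ for a positive function $q$, so it is again a deformation of $D$ away from $Z$. The result has the form $X_R$, where $X^+$ is a regular piece and $X^-$ is a cap, and neither depends on $R$. By Lemma \ref{glue}
\begin{equation}\label{cut}
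\Ind(\D_\alpha)_{\alpha\in\T^K}=\Ind(X^+)\ .
\end{equation}

Next we replace the cap by a regular piece. The hypersurface $\Sigma_j^\infty=u_j^{-1}(1)\subset X^+$ has a cylindrical end over $Z_j$. Choose on it a Dirac type operator $Q_j$ that anticommutes with $c(\nu)$ and equals $-i\sigma_1\ra_t-\sigma_3T_j$ on the end. By facts (1) and (2) its $L^2$-index is $\ind(\Sigma_j,T_j)$. On $S^1\times\Sigma_j^\infty$ consider
$$G_{j,\alpha}=c(\nu)\big(-i\ra_\theta+\alpha_j-\tfrac12\big)+Q_j\ .$$
On the end this is (\ref{neck}) with $p=1$. The two summands anticommute, so $G_{j,\alpha}$ is invertible on the orthogonal complement of $L^2(S^1)\otimes\ker Q_j$. Each vector in $\ker Q_j$ with $c(\nu)=\pm1$ contributes the eigenvalues $\pm(k+\alpha_j-\frac12)$, $k\in\Z$. Thus the family depends only on $\alpha_j$ and has spectral flow $\ind(\Sigma_j,T_j)$.

Let $X'$ be the disjoint union of the manifolds $S^1\times\Sigma_j^\infty$ with the operators $-G_{j,\alpha}$. Put $u_j=e^{i\theta}$ on the $j$-th of them and $u_j=-1$ on the others. For $p=1$ the substitution $\psi(t)\mapsto\sigma_1\psi(-t)$ transforms (\ref{neck}) into its negative. Hence $X'$ is a regular piece whose neck extends to $+\infty$. Let $\hat Y$ be obtained by gluing $X^+$ and $X'$ along a long neck. By Lemma \ref{glue}
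\begin{equation}\label{paste}
\ch\Ind(\hat Y)=\ch\Ind(X^+)-\sum_j\ind(\Sigma_j,T_j)\,d\alpha_j\ .
\end{equation}

On the closed manifold $\hat Y$, which is oriented by its Clifford module, the maps $u_j$ are smooth. The family is a fixed Dirac type operator twisted by a line bundle on $\T^K\times\hat Y$ with first Chern class $\pm\sum_jd\alpha_j\wedge\omega_j$. Let $\hat{\mathcal I}$ be the index class on $\hat Y$. The index theorem for selfadjoint families \cite[\S3]{aps3} gives
$$\ch\Ind(\hat Y)=\sum_{|I|\ {\rm odd}}\pm\Big(\int_{\hat Y}\hat{\mathcal I}\wedge\omega_I\Big)d\alpha_I$$
with universal signs. For $|I|\ge3$ the form $\omega_I$ is supported in the part of $Y$ that was not modified, so the integral equals $\int_Y\mathcal I\wedge\omega_I$.

For $I=\{j\}$ the integral is, up to sign, the integral of $\hat{\mathcal I}$ over the closed hypersurface $u_j^{-1}(1)\subset\hat Y$. By the Atiyah--Singer theorem this is, up to sign, the index of the graded Dirac type operator on the hypersurface. The hypersurface is a double. The operator is $Q_j$ on one half and $-Q_j$ on the other, the gradings are $c(\nu)$ and $-c(\nu)$, and the bundles are glued by $\sigma_1$. Exchanging the halves preserves the kernel and reverses the grading. Hence the index is zero.

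The assertion now follows from (\ref{cut}) and (\ref{paste}).
\end{proof}

For the spectral flow no assumption on the maps $u_j$ is needed.

\begin{theorem}\label{flow}
Let $D$ be a Dirac type operator on $S$. Fix $j$ and fix $\alpha_k\in[0,1)$ for $k\ne j$. The loop $(\D_\alpha)_{\alpha_j\in[0,1]}$ is Wahl continuous if and only if $T_j(\alpha)$ is invertible. In this case
$$\spfl\big((\D_\alpha)_{\alpha_j\in[0,1]}\big)=\ind(\Sigma_j,T_j(\alpha))\ .$$
\end{theorem}

\begin{proof}
The first statement is contained in Prop.~\ref{cont} and the remark after it.

For $k\ne j$ let $\rho_k$ be a smooth real function that vanishes near $Z_k$ and equals $1$ outside the tube around $Z_k$. For $s\in[0,1]$ replace $D$ by the Dirac type operator
$$D+s\sum_{k\ne j}\alpha_k\,c(\rho_k\,d\theta_k)$$
and the fluxes $\alpha_k$, $k\ne j$, by $(1-s)\alpha_k$. This does not change $D_\alpha$ near $Z_j$, so the effective operator on $Z_j$ is constant. By Prop.~\ref{cont} we obtain a Wahl continuous homotopy of loops.

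At $s=1$ the fluxes along $Z_k$, $k\ne j$, vanish. The operators then agree with those defined using $Z_j$ alone, because both are selfadjoint and the domains of the latter contain the cores of the former. Now apply Theorem \ref{family} with $K=1$.
\end{proof}

In the rest of the paper $n=3$, the bundle $S$ is the spinor bundle of a spin structure on $Y$, and $D$ is the Dirac operator. The $Z_j=\gamma_j$ are null-homologous knots, oriented so that $(\ra_{x_1},\ra_{x_2},\dot\gamma_j)$ is positive. Then $\int_{\gamma_j}\omega_k=\Lk(\gamma_j,\gamma_k)$. We define the writhe as minus the twist of the Seifert framing,
$$\Wr(\gamma_j)=-\frac1{2\pi}\int_{\gamma_j}\tau\ .$$
It is conformally invariant. On the round sphere it agrees, by the C\u alug\u areanu--White formula \cite{wh}, with the usual writhe of the image under an orientation preserving stereographic projection. Put
$$\vartheta_j(\alpha)=\tfrac12\big(1-\Wr(\gamma_j)\big)-\sum_{k\ne j}\alpha_k\Lk(\gamma_j,\gamma_k)\ .$$

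\begin{theorem}\label{links}
Fix $j$ and fix $\alpha_k\in[0,1)$ for $k\ne j$. The loop $(\D_\alpha)_{\alpha_j\in[0,1]}$ is Wahl continuous if and only if $\vartheta_j(\alpha)\notin\Z$. In this case
$$\spfl\big((\D_\alpha)_{\alpha_j\in[0,1]}\big)=\lfloor\vartheta_j(\alpha)\rfloor\ .$$
In particular the spectral flow vanishes for every knot of writhe zero.
\end{theorem}

\begin{proof}
Let $y\in[0,\ell]$ be the arc length on $\gamma_j$. Trivialize $F$ over $[0,\ell]$ by a lift of the frame $(\ra_{x_1},\ra_{x_2},\dot\gamma_j)$ to the spin structure. Since $\ra_{x_1}$ is tangent to $\Sigma_j$, the induced spin structure on $\gamma_j$ is the bounding one. So sections of $F$ correspond to antiperiodic functions.

In this frame $c(dy)=\sigma_3$, and the diagonal part of the spin connection is $\ra_y-\frac i2\tau(\dot\gamma_j)\sigma_3$. On $F$ we have $\sigma_3=-1$. Lemma \ref{geom} gives
$$T_j(\alpha)=i\ra_y+v,\qquad v=\Big(\tfrac12\tau-\sum_{k\ne j}\alpha_k\,d\theta_k\Big)(\dot\gamma_j)\ .$$
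Note that $\frac1{2\pi}\int_0^\ell v\,dy=\vartheta_j(\alpha)-\frac12$. The operator $T^s=i\ra_y+sv$ therefore has the simple eigenvalues
$$\frac{2\pi}\ell\Big(k+\tfrac12+s\big(\vartheta_j(\alpha)-\tfrac12\big)\Big),\qquad k\in\Z\ .$$
Thus $T^1=T_j(\alpha)$ is invertible if and only if $\vartheta_j(\alpha)\notin\Z$, and then $\spfl((T^s)_{s\in[0,1]})=\lfloor\vartheta_j(\alpha)\rfloor$.

By fact (1), $\ind(\Sigma_j,T^0)$ is the Atiyah--Patodi--Singer index of the spin Dirac operator of $\Sigma_j$ for a metric that is a product near the boundary. The $\hat A$-form of a surface has no component of degree two, and $T^0$ is invertible with symmetric spectrum. By \cite[Theorem 4.2]{aps1} this index is zero, whatever the genus of $\Sigma_j$. The assertion follows from fact (3) and Theorem \ref{flow}.
\end{proof}

This also determines the spectral flow of more general loops in $\T^K$. Suppose that a loop meets the walls $\{\alpha_j=0\}$ in finitely many transversal crossings, each on a single wall and with $\vartheta_j\notin\Z$. Then its spectral flow is
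$$\sum_{\rm crossings}\pm\lfloor\vartheta_j\rfloor\ ,$$
with the positive sign where $\alpha_j$ increases. Indeed, the loop lifts to finitely many paths in $[0,1]^K$. Joining them by segments parallel to the axes gives a closed path in the cube. Its linear contraction to the centre is Wahl continuous by Prop.~\ref{cont}, so its spectral flow is zero. Theorem \ref{links} gives the contributions of the segments.

Although the spectral flow does not see the knot types, the family does detect higher order linking. We denote Milnor's triple linking numbers by $\bar\mu_{ijk}$.

\begin{theorem}\label{milnor}
Let $Y=S^3$ with any Riemannian metric. The family $(\D_\alpha)$ is Wahl continuous on all of $\T^K$ if and only if all linking numbers vanish and no $\Wr(\gamma_j)$ is an odd integer. In this case
$$\ch\Ind(\D_\alpha)_{\alpha\in\T^K}=\sum_j\Big\lfloor\tfrac12\big(1-\Wr(\gamma_j)\big)\Big\rfloor d\alpha_j\ \pm\sum_{i<j<k}\bar\mu_{ijk}\,d\alpha_i\wedge d\alpha_j\wedge d\alpha_k$$
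with a universal sign.
\end{theorem}

\begin{proof}
By Prop.~\ref{cont} and the remark after it, continuity holds if and only if no $\vartheta_j$ takes an integer value on $[0,1]^K$. If $\Lk(\gamma_j,\gamma_k)\ne0$, then the range of $\vartheta_j$ contains a closed interval of length one. This proves the first statement.

If the linking numbers vanish, then $u_j$ is null-homotopic near $\gamma_k$ for $k\ne j$. Multiplying $u_j$ by $e^{i\varphi_j}$, for a smooth real function $\varphi_j$ that vanishes near $\gamma_j$, we can arrange that $u_j=-1$ near these $\gamma_k$ and that the Seifert surfaces are in general position. This conjugates $\D_\alpha$ by a norm continuous family of unitaries on $\T^K$, which does not affect the class.

Now Theorem \ref{family} applies. The terms of degree one are given by Theorem \ref{links}. The integral of $\omega_i\wedge\omega_j\wedge\omega_k$ is the signed number of points of $\Sigma_i\cap\Sigma_j\cap\Sigma_k$. Since each Seifert surface is disjoint from the other components, this number is $\bar\mu_{ijk}$ up to a universal sign \cite{mm}.
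\end{proof}

As an example consider the Borromean rings in the round sphere, realized in a stereographic chart by three plane ellipses. All writhes and linking numbers are zero, so every loop in $\T^3$ has spectral flow zero. But $\bar\mu_{123}=\pm1$. Hence the class in $K^1(\T^3)$ is nonzero and $\D_\alpha$ has a kernel for some $\alpha$. Theorem \ref{family} also applies to $D-\lambda$, whose effective operators are $T_j-\lambda$. It follows that, for any realization of the Borromean rings and any metric, every real number outside the discrete set $\bigcup_j{\rm spec}(T_j)$ is an eigenvalue of some $\D_\alpha$.

\end{document}
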